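# The Boillat–Ruggeri bound with any number of fields and propagated constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth shock profiles of balance laws with a convex entropy and $M$ differential constraints propagated by the evolution. For constraints with a rank-deficient source Jacobian, Manganaro and Ruggeri proved the speed bound $s\le\lambda_{\max}$ for two fields, one constraint and a regular exponential tail. They left larger systems and degenerate tails open.

For one constraint, we prove the bound for any number of fields and every tail that is $o(1/\phi)$. This rate is optimal. For several constraints the bound can fail, but exponential tails occur for at most $M-1$ speeds above $\lambda_{\max}$. In a strictly dissipative system at most $M$ speeds above $\lambda_{\max}$ carry a profile, whatever its tail. Both counts are attained. We also show that the quadratic correction of Manganaro and Ruggeri can be nonzero for a propagated constraint.

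## 1. Setting and results

### 1.1 Hypotheses

We use the framework of [MR], which builds on [B, D]. Consider
$$F(U)_t+G(U)_x=f(U),\qquad \Delta:=R(U)_x-q(U)=0, \tag{1}$$
where $U$ ranges over an open subset of $\mathbb R^N$, the maps $R,q$ take values in $\mathbb R^M$, and $1\le M<N$. The constitutive maps are $C^3$. Plane waves in several space dimensions reduce to (1), with $G=n_iF^i$ and $R=n_iR^i$.

**(H1) Entropy and equilibrium.** The variable $U$ is the main field, $F_U$ is symmetric positive definite, and there are functions $h,h^1,V$ with
$$dh=U\cdot dF,\qquad dh^1=U\cdot dG+V\cdot dR,\qquad \Sigma:=U\cdot f+V\cdot q\le0 .$$
The state $U_0$ satisfies $f(U_0)=0$, $q(U_0)=0$ and $U_0\cdot f\equiv0$. The last condition follows from Assumptions 3.1 and 3.2 of [MR].

**(H2) Propagation.** There are $M\times M$ matrices $a(U)$, of class $C^2$, and $b(U,U_x)$, continuous, such that
$$\Delta_t+a(U)\Delta_x=b(U,U_x)\Delta .$$
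This is understood as an identity in $(U,U_x,U_{xx})$ after substituting $U_t=F_U^{-1}(f-G_UU_x)$. For $M=1$ it is the strong propagation of [MR].

With all derivatives evaluated at $U_0$, put
$$H=F_U,\quad C=H^{-1}G_U,\quad B=H^{-1}f_U,\quad r=R_U,\quad \ell=q_U,\quad A=G_U+V_U^{\mathsf T}r .$$
Also put $m=\operatorname{rank}\ell$, $a_0=a(U_0)$, $b_0=b(U_0,0)$ and $V_0=V(U_0)$. We regard $V_0$ as a row vector.

**(H3) Nondegeneracy.** Either $\operatorname{rank}(kr-\ell)=M$ for some $k\in\mathbb C$, or $b_0$ has no eigenvalue with positive real part.

The first alternative holds if $\operatorname{rank}r=M$, which for $M=1$ is the assumption $r\neq0$ of [MR]. The second allows redundant constraints. Example 5 shows that (H3) cannot be dropped.

The matrix $A$ is symmetric by (H1). Define
$$\lambda_{\max}=\max_{e\ne0}\frac{e^{\mathsf T}Ae}{e^{\mathsf T}He},\qquad 
\lambda_*=\max_{0\ne e\in\ker r}\frac{e^{\mathsf T}Ae}{e^{\mathsf T}He}\ \le\ \lambda_{\max}.$$

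A *profile of speed $s$* is a nonconstant $C^1$ solution $U(\phi)$, $\phi=x-st$, of (1) with $U\to U_0$ as $\phi\to+\infty$. It has an *exponential tail* if $|U-U_0|=O(e^{-\delta\phi})$ for some $\delta>0$.

We call the system *strictly dissipative* if it satisfies the following two conditions, which are customary in relaxation theory (compare [Y]).

- $\Sigma\le-c|f|^2$ near $U_0$, for some $c>0$.
- There is a constant $n\times N$ matrix $\Omega$ of rank $n$ with $\Omega f\equiv0$, and the eigenvalue $0$ of $B$ has algebraic multiplicity exactly $n$.

This property is assumed only where it is stated.

### 1.2 Previous results

Boillat and Ruggeri [BR] proved $s\le\lambda_{\max}$ for systems without constraints. The best results I know for constrained systems are those of Manganaro and Ruggeri [MR]. They prove $s\le\lambda_{\max}$ in three cases:

- $m=M$ (their Theorem 7.2);
- $q\equiv0$ (Theorem 9.1);
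- $N=2$, $M=1$, $\ell=0$, $r\ne0$, with (H2), one conservation law, and a regular noncharacteristic tail with nonzero decay rate (Theorem 11.3).

For other rank-deficient constraints they obtain an implicit speed condition, under regularity and hyperbolicity assumptions on the reduced flow (Theorem 10.3). It contains a correction $P$ that solves a Lyapunov equation. Their two-field proof shows that $P=0$.

Their main open question concerns propagated rank-deficient constraints with more fields, in particular whether $P\neq0$ can occur. They also leave degenerate tails and characteristic reductions open.

### 1.3 New results

**Theorem A (one constraint, any number of fields).** Assume (H1) and (H2), with $M=1$, $\ell=0$ and $r\ne0$. A profile satisfies
$$s\le\lambda_*\le\lambda_{\max}$$
as soon as one of the following holds:

1. $\liminf_{\phi\to+\infty}\phi\,|U(\phi)-U_0|=0$;
2. $b_0\ne0$;
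3. the system is strictly dissipative and $s\ne a_0$.

Case 1 contains the speed bound of [MR, Theorem 11.3]. Cases 2 and 3 assume nothing about the tail.

**Theorem B (any number of constraints).** Assume (H1)–(H3). There is a set $\mathcal S$ of **at most $m$ speeds**, determined by $(C,B,r,\ell)$, such that every profile of speed $s>\lambda_*$ has the following properties.

- **(a)** If its tail is exponential, then $s\in\mathcal S$.
- **(b)** If $\operatorname{rank}[\,\ell\ \ b_0\,]=M$, then $s\in\mathcal S$, whatever the tail.
- **(c)** If the system is strictly dissipative, then $s$ lies in a set of **at most $M$ speeds** determined by $(C,B,r,\ell)$, whatever the tail.
- **(d)** If $\ell=0$ and $b_0=0$, then $\liminf_{\phi\to+\infty}\phi\,|U(\phi)-U_0|>0$.

The set $\mathcal S$ is empty if $\operatorname{rank}(kr-\ell)$ is constant on $\{k\ne0:\operatorname{Re}k\le0\}$.

In particular, $\mathcal S=\emptyset$ when the row spaces of $r$ and $\ell$ meet only in $0$. This covers $\ell=0$ and constraints of Gauss type. The theorem requires neither a regular invariant manifold nor invertibility of $A-sH$ or $C-s$.

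**Theorem C (sharpness).** Let $0\le m<M$. Each of the following occurs for a system satisfying (H1), (H2), $\operatorname{rank}r=M$, and Assumptions 3.1 and 3.2 of [MR]. All the profiles join distinct equilibria.

1. Any $m$ prescribed speeds above $\lambda_{\max}=0$ carry profiles with exponential tails, and $\operatorname{rank}[\,\ell\ \ b_0\,]=M$.
2. Any $M$ prescribed speeds above $\lambda_{\max}=0$ carry profiles, and the system is strictly dissipative.
3. With $N=3$, $M=1$ and $\ell=0$, every speed in a prescribed interval $(0,\bar s]$ above $\lambda_{\max}=0$ carries a profile with $|U-U_0|\asymp1/\phi$.
4. With $N=3$, $M=1$ and $\ell=0$, there is a profile for which all hypotheses of [MR, Theorem 10.3] hold and $P\ne0$.

When $m=M$, no speed exceeds $\lambda_{\max}$, by [MR, Theorem 7.2]. Hence the largest possible number of speeds above $\lambda_{\max}$ that carry exponential tails is exactly $M-1$.

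Item 4 answers the question about $P$. It also shows that Theorem A cannot be obtained by proving $P=0$. Our argument is instead spectral. Propagation forces any unstable constrained mode to generate another with twice its growth rate, so no unstable mode exists. A maximum principle turns this stability into a speed bound for all but finitely many modes. Rescaling the tail then transfers the bound to nonlinear profiles.

## 2. Consequences of propagation and entropy

We have $\Delta_t=(R_UU_t)_x-q_UU_t$. The coefficient of $U_{xx}$ in (H2) gives $R_UF_U^{-1}G_U=aR_U$. Set $p(U)=R_UF_U^{-1}f-aq$. Then
$$R_UU_t=p-a\Delta, \tag{2}$$
and (H2) becomes
$$p_UU_x-q_UU_t=(b+a_U[U_x])\,\Delta. \tag{3}$$

Evaluate (3) at $(U,U_x)=(U_0+\varepsilon X,\varepsilon Y)$. The terms of order $\varepsilon$, together with the relations above, give
$$rC=a_0r,\qquad \ell B=b_0\ell,\qquad p_U(U_0)=rB-a_0\ell=b_0r-\ell C. \tag{4}$$
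Thus $\ker r$ is $C$-invariant. Since $A=HC$ on $\ker r$, the eigenvalues of $C|_{\ker r}$ are real and the largest is $\lambda_*$.

For $k\in\mathbb C$ put
$$L(k)=B-kC,\qquad Z(k)=kr-\ell .$$
By (4),
$$Z(k)L(k)=(b_0-ka_0)Z(k). \tag{5}$$
In particular $\ker Z(k)\subset\mathbb C^N$ is $L(k)$-invariant.

Let $\Theta$ be the space of real row vectors $\theta$ with $\theta\ell=0$. By (4), the map $\bar b:\theta\mapsto\theta b_0$ preserves $\Theta$. It is invertible exactly when $\operatorname{rank}[\,\ell\ \ b_0\,]=M$. For $\theta\in\Theta$ define the symmetric forms
$$Q_\theta=\theta\,q_{UU}(U_0),\qquad J_\theta=\theta\,\big(b_0R_{UU}-p_{UU}\big)(U_0).$$

Suppose that $rY=\ell X$. Then
$$\Delta=\varepsilon^2\big(R_{UU}[X,Y]-\tfrac12q_{UU}[X,X]\big)+o(\varepsilon^2).$$
Multiply (3) by $\theta\in\Theta$ and take the terms of order $\varepsilon^2$. The second-order part of $U_t$ drops out because $\theta\ell=0$. We obtain
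$$Q_\theta(X,BX-CY)+J_\theta(X,Y)=\tfrac12Q_{\theta b_0}(X,X). \tag{6}$$

Next, the function
$$\Sigma=(U-U_0)\cdot f+(V-V_0)\cdot q+V_0q$$
has a maximum at $U_0$. Hence $V_0\in\Theta$ and $\Sigma_2:=\Sigma_{UU}(U_0)\le0$. Its second-order expansion gives, again for $rY=\ell X$,
$$H(X,BX-CY)+A(X,Y)=X\cdot f_UX+V_UX\cdot\ell X=\tfrac12(\Sigma_2-Q_{V_0})(X,X). \tag{7}$$

Extend each real symmetric form $\Phi$ to the Hermitian form $\Phi(y,e)=y^{\mathsf T}\Phi\bar e$. Equations (6) and (7) are identities between quadratic forms on the real vector space $\{(X,Y):rY=\ell X\}$. We may therefore polarize and complexify them. For $y\in\ker Z(k')$ and $e\in\ker Z(k)$, evaluation on $(y,k'y)$ and $(e,ke)$ gives
$$Q_\theta(L(k')y,e)+Q_\theta(y,L(k)e)+(k'+\bar k)J_\theta(y,e)=Q_{\theta b_0}(y,e), \tag{8}$$
$$H(L(k')y,e)+H(y,L(k)e)+(k'+\bar k)A(y,e)=(\Sigma_2-Q_{V_0})(y,e). \tag{9}$$
Identity (8) extends [MR, Lemma 11.2], which treats homogeneous states of a two-field system.

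## 3. The linearized constrained system

Let $M'=\max_k\operatorname{rank}Z(k)$. The Smith normal form of $Z$ provides a polynomial $N\times(N-M')$ matrix $E(k)$, with a polynomial left inverse, such that $ZE=0$. Put
$$K(k)=\operatorname{ran}E(k)\subset\ker Z(k).$$
This subspace has constant dimension and depends continuously on $k$. It equals $\ker Z(k)$ whenever $\operatorname{rank}Z(k)=M'$. We call such $k$ *generic*; all but finitely many $k$ are generic.

By continuity, $K(k)$ is $L(k)$-invariant for every $k$. So $L(k)E(k)=E(k)\Lambda(k)$ for a polynomial matrix $\Lambda$.

**Lemma 1.** Every eigenvalue of $B$ on $\ker\ell/K(0)$ is an eigenvalue of $\bar b$. If $M'=M$, the converse also holds.

*Proof.* Write $\chi$ for characteristic polynomials. For generic $k$, (5) shows that $\chi_{L(k)}/\chi_{\Lambda(k)}$ is the characteristic polynomial of $b_0-ka_0$ on $\operatorname{ran}Z(k)$. It therefore divides $\chi_{b_0-ka_0}$.

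Divisibility of monic polynomials of fixed degrees passes to limits, so $\chi_B/\chi_{\Lambda(0)}$ divides $\chi_{b_0}$. Since $\ell B=b_0\ell$,
$$\chi_B/\chi_{\Lambda(0)}=\chi_{B|\ker\ell/K(0)}\;\chi_{b_0|\operatorname{ran}\ell},\qquad \chi_{b_0}=\chi_{\bar b}\;\chi_{b_0|\operatorname{ran}\ell}.$$
Hence $\chi_{B|\ker\ell/K(0)}$ divides $\chi_{\bar b}$. Their degrees are $M'-m$ and $M-m$, so they coincide if $M'=M$. ∎

**Lemma 2 (stability).** If $k\in i\mathbb R$, every eigenvalue $\sigma$ of $L(k)$ on $\ker Z(k)$ has $\operatorname{Re}\sigma\le0$.

*Proof.* Let $e$ be an eigenvector and suppose that $\omega=\operatorname{Re}\sigma>0$. Taking $y=e$ and $k'=k$ in (8) and (9) gives
$$Q_{\theta b_0}(e,e)=2\omega\,Q_\theta(e,e),\qquad Q_{V_0}(e,e)\le-2\omega H(e,e)<0 .$$
The linear functional $\theta\mapsto Q_\theta(e,e)$ on $\Theta$ is thus nonzero. It is an eigenvector of the dual of $\bar b$ with eigenvalue $2\omega$. Hence $2\omega$ is an eigenvalue of $\bar b$, and so of $b_0$. This contradicts the second alternative of (H3).

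Under the first alternative, $M'=M$. Lemma 1 then shows that $2\omega$ is an eigenvalue of $L(0)$ on $\ker Z(0)$. Repeating the argument, every $2^j\omega$ with $j\ge1$ is an eigenvalue of $\bar b$, which is impossible. ∎

The next inequality is analogous to the causality bounds for dispersion relations in [HSSW].

**Lemma 3.** If $\operatorname{Re}k\le0$, every eigenvalue $\sigma$ of $L(k)$ on $K(k)$ satisfies $\operatorname{Re}\sigma\le\lambda_*|\operatorname{Re}k|$.

*Proof.* Let
$$\alpha(k)=\max\{\operatorname{Re}(\sigma+\lambda_*k):\sigma\in\operatorname{spec}\Lambda(k)\}.$$
By Vesentini's theorem [V], the logarithm of the spectral radius of a holomorphic matrix function is subharmonic. Applying this to $\exp(\Lambda(k)+\lambda_*k)$ shows that the continuous function $\alpha$ is subharmonic. By Lemma 2, $\alpha\le0$ on $i\mathbb R$.

We claim that $\alpha$ is bounded above on $\{\operatorname{Re}k\le0\}$. Let $|k|\ge1$, and let $e\in K(k)$ be an eigenvector with $H(e,e)=1$. Since $re=\ell e/k$, the vector $e$ lies within $O(1/|k|)$ of $\ker r$. So $A(e,e)\le\lambda_*+O(1/|k|)$. By (9),
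$$\operatorname{Re}\sigma=|\operatorname{Re}k|\,A(e,e)+O(1)\le\lambda_*|\operatorname{Re}k|+O(1),$$
which proves the claim.

Apply the maximum principle to $\alpha(k)-\varepsilon\log|k-1|$ on large left half-discs, and let $\varepsilon\downarrow0$. This gives $\alpha\le0$ on the left half-plane. ∎

We now use the standard reduction process for a semisimple eigenvalue [K, Chapter II].

**Lemma 4.** Let $\mathcal V\subset\mathbb C^N$ be a subspace that is invariant under $B$ and $C$ and contains every $K(k')$. Let $k,\sigma\in i\mathbb R$. Suppose that $\sigma$ is a semisimple eigenvalue of $L(k)|_{\mathcal V}$, with eigenprojection $\Pi$. Then $K(k)\cap\operatorname{ran}\Pi$ is invariant under $\Pi C$, and the eigenvalues of $\Pi C$ on it have real part at most $\lambda_*$.

*Proof.* For small $\varepsilon>0$, let $\Pi_\varepsilon=\Pi+O(\varepsilon)$ be the Riesz projection of $L(k-\varepsilon)=L(k)+\varepsilon C$ on $\mathcal V$ for the eigenvalues near $\sigma$. Semisimplicity gives $(L(k)-\sigma)\Pi=\Pi(L(k)-\sigma)=0$. Hence $\Pi_\varepsilon(L(k)-\sigma)\Pi_\varepsilon=O(\varepsilon^2)$, and
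$$T_\varepsilon:=\varepsilon^{-1}\Pi_\varepsilon\big(L(k-\varepsilon)-\sigma\big)\Pi_\varepsilon\longrightarrow\Pi C\Pi .$$

The space $\Pi_\varepsilon K(k-\varepsilon)$ is the image under $E(k-\varepsilon)$ of the corresponding Riesz subspace of $\Lambda(k-\varepsilon)$. It therefore has constant dimension and converges to $K(k)\cap\operatorname{ran}\Pi$. It is $T_\varepsilon$-invariant, and by Lemma 3 the eigenvalues of $T_\varepsilon$ on it have real part at most $\lambda_*$. Let $\varepsilon\downarrow0$. ∎

### The exceptional speeds

Call $(k,e)$ an *$s$-mode* if $e\ne0$, $Z(k)e=0$ and $L(k)e=-ske$. Define three subsets of $(\lambda_*,\infty)$.

- $s\in\mathcal S$ if there is an $s$-mode with $k\ne0$, $\operatorname{Re}k\le0$ and $e\notin K(k)$.
- $s\in\mathcal S_1$ if there is an $s$-mode with $k\ne0$ and $Be=0$.
- $s\in\mathcal S_0$ if there is $e\ne0$ with $Be=0$, $\ell e=0$ and $(C-s)e\in\operatorname{ran}B$.

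The condition $e\notin K(k)$ requires $k$ to be nongeneric. This proves the last sentence of Theorem B. Moreover, Lemma 3 gives:
$$\text{if } s>\lambda_* \text{ and } s\notin\mathcal S,\ \text{ there is no $s$-mode with }\operatorname{Re}k<0. \tag{10}$$

**Lemma 5.** We have $|\mathcal S\cup\mathcal S_1|\le m$. If $\mathbb C^N=\ker B\oplus\operatorname{ran}B$, then $|\mathcal S_0|\le M-m$, and the vectors $e$ in the definition of $\mathcal S_0$ lie outside $K(0)$.

*Proof.* We use the following fact: if a sum of eigenvectors with distinct eigenvalues lies in an invariant subspace, then so does each summand.

Take distinct $s_j\in\mathcal S\cup\mathcal S_1$, with modes $(k_j,e_j)$ as in the definitions. The vectors $re_j=\ell e_j/k_j$ lie in $\operatorname{ran}\ell$. It suffices to show that they are linearly independent.

Suppose that $\sum c_jre_j=0$ over a nonempty finite subfamily, with all $c_j\ne0$. Since $Z(k)e_j=(k-k_j)re_j$,
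$$y(k):=\sum_j\frac{c_je_j}{k-k_j}\in K(k)$$
for all but finitely many $k$. Multiply by $k-k_i$ and let $k\to k_i$. This gives
$$\sum_{j:\,k_j=k_i}c_je_j\in K(k_i).$$
The summands are eigenvectors of $L(k_i)$ with the distinct eigenvalues $-s_jk_i$. So $e_i\in K(k_i)$ for every $i$ in the subfamily.

All these modes must therefore be of the kind defining $\mathcal S_1$. Thus $Be_j=0$ and $Ce_j=s_je_j$. For $k\ne0$, the summands of $y(k)$ are then eigenvectors of $L(k)$ with the distinct eigenvalues $-s_jk$. Hence $e_j\in K(k)$ for all but finitely many $k$, which gives $re_j=0$. So $s_j$ is an eigenvalue of $C|_{\ker r}$, contrary to $s_j>\lambda_*$.

For the second assertion we may assume $\ker B\neq0$. Let $\Pi$ be the projection onto $\ker B$ along $\operatorname{ran}B$. A vector $e$ associated with $s\in\mathcal S_0$ satisfies $\Pi Ce=se$. Apply Lemma 4 with $\mathcal V=\mathbb C^N$ and $k=\sigma=0$. It shows that $K(0)\cap\ker B$ is $\Pi C$-invariant and contains no such $e$.

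Vectors associated with distinct speeds are therefore independent modulo $K(0)\cap\ker B$. As they lie in $\ker B$, they are independent modulo $K(0)$. They also lie in $\ker\ell$, and $\dim(\ker\ell/K(0))=M'-m\le M-m$. ∎

## 4. Proofs of Theorems A and B

Fix a profile of speed $s>\lambda_*$ and put $X=U-U_0$. It satisfies
$$(G_U-sF_U)U'=f,\qquad R_UU'=q. \tag{11}$$
The matrix $\binom{G_U-sF_U}{R_U}$ is injective at $U_0$, because $s$ is not an eigenvalue of $C|_{\ker r}$. Multiplying (11) by a $C^2$ left inverse gives, near $U_0$, an autonomous equation
$$X'=\mathcal LX+O(|X|^2) \tag{12}$$
with a $C^2$ right-hand side. By uniqueness, $X$ never vanishes.

### 4.1 Rescaling the tail, and proof of (a)

Suppose that $e^{\delta\phi}|X(\phi)|\to0$, where $\delta\ge0$. The choice $\delta=0$ is always allowed. Let $\phi_j$ maximize $e^{\delta\phi}|X(\phi)|$ on $[j,\infty)$, and put
$$\varepsilon_j=|X(\phi_j)|,\qquad X_j(\tau)=X(\phi_j+\tau)/\varepsilon_j\quad(\tau\ge0).$$
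Then $|X_j(0)|=1$, $|X_j(\tau)|\le e^{-\delta\tau}$ and $X_j'=\mathcal LX_j+O(\varepsilon_j)$. A subsequence converges in $C^1_{\rm loc}[0,\infty)$ to $Y=e^{\tau\mathcal L}Y(0)$. By (11),
$$|Y(0)|=1,\qquad |Y(\tau)|\le e^{-\delta\tau},\qquad (C-s)Y'=BY,\qquad rY'=\ell Y .$$

Write $Y=\sum_ke^{k\tau}y_k(\tau)$, with distinct exponents $k$ and nonzero vector polynomials $y_k$. The leading coefficient $e_k$ of $y_k$ gives an $s$-mode $(k,e_k)$. The bound on $Y$ forces $\operatorname{Re}k\le-\delta$.

For an exponential tail we can take $\delta>0$. Then (10) gives $s\in\mathcal S$. Together with Lemma 5, this proves (a).

For (b) and (c) we take $\delta=0$ and suppose that $s\notin\mathcal S$. By (10) all the exponents are imaginary. Since $Y$ is bounded, the polynomials are constant. Thus
$$Y(\tau)=\sum_ke^{k\tau}e_k,\qquad k\in i\mathbb R, \tag{13}$$
a nonempty finite sum of $s$-modes.

We also need the relative entropy flux of [BR, MR]:
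$$\mathcal E(U)=\big[h^1-sh-U_0\cdot(G-sF)\big]_{U_0}^{U},\qquad \rho(U)=V_0\big(R(U)-R(U_0)\big).$$
By (H1), $d\mathcal E=X\cdot(dG-s\,dF)+V\cdot dR$. Therefore
$$\mathcal E=\rho+\tfrac12(A-sH)(X,X)+o(|X|^2). \tag{14}$$
Along the profile $\mathcal E'=\Sigma$, so
$$\mathcal E(U(\phi))=\int_\phi^\infty|\Sigma|\ \ge0. \tag{15}$$

### 4.2 Proof of (b)

Here $\bar b$ is invertible. Choose $\theta\in\Theta$ with $\theta b_0=V_0$, and put
$$\tilde H=H+Q_\theta,\qquad \tilde A=A+J_\theta .$$
Adding (8) and (9) gives, for $y\in\ker Z(k')$ and $e\in\ker Z(k)$,
$$\tilde H(L(k')y,e)+\tilde H(y,L(k)e)+(k'+\bar k)\tilde A(y,e)=\Sigma_2(y,e). \tag{16}$$

By (2), $p+sq=0$ along the profile. So the function $\tilde{\mathcal E}=\mathcal E-\theta(p+sq)$ is nonnegative along it. By (4) and (14), its gradient at $U_0$ is
$$V_0r-\theta(b_0r-\ell C+s\ell)=0,$$
and its Hessian at $U_0$ is $\tilde A-s\tilde H$. Dividing by $\varepsilon_j^2$ and passing to the limit gives $(\tilde A-s\tilde H)(Y,Y)\ge0$ for all $\tau\ge0$. Taking the mean in $\tau$ and using (13),
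$$\sum_k(\tilde A-s\tilde H)(e_k,e_k)\ge0. \tag{17}$$

We show that every term of (17) is negative. Fix an exponent $k$, put $\sigma=-sk$, and let
$$W=\{e\in K(k):L(k)e=\sigma e\}.$$
Then $e_k\in W$. For $k\ne0$ this holds because $s\notin\mathcal S$. For $k=0$ it holds because $B$ is invertible on $\ker\ell/K(0)$, by Lemma 1.

Let $e\in W$. Since $k$ and $\sigma$ are imaginary, (8) gives $Q_{\theta'b_0}(e,e)=0$ for every $\theta'\in\Theta$. As $\bar b$ is onto, $Q_\theta(e,e)=0$. So $\tilde H=H$ on $W$, and this form is positive definite there.

Likewise (16) gives $\Sigma_2(e,e)=0$. Since $\Sigma_2$ is semidefinite, $\Sigma_2(\cdot,e)=0$. Thus (16) yields, for real $\varepsilon$,
$$\tilde H\big((L(k-\varepsilon)-\sigma)y,e\big)=\varepsilon\tilde A(y,e)\qquad\big(y\in K(k-\varepsilon),\ e\in W\big). \tag{18}$$

Take $\varepsilon=0$. If $(L(k)-\sigma)y=e\in W$ with $y\in K(k)$, then (18) gives $H(e,e)=0$. So $\sigma$ is semisimple on $K(k)$. Consequently the Riesz subspace $W_\varepsilon\subset K(k-\varepsilon)$ for the eigenvalues of $L(k-\varepsilon)$ near $\sigma$ converges to $W$ as $\varepsilon\to0$.

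Choose a basis $w_i$ of $W$ with $\tilde H(w_i,w_j)=\delta_{ij}$ and $\tilde A(w_i,w_j)=v_i\delta_{ij}$, where the $v_i$ are real. For small $\varepsilon$ there is a basis $y_i$ of $W_\varepsilon$ with $\tilde H(y_i,w_j)=\delta_{ij}$, and $y_i\to w_i$. By (18), the matrix of $L(k-\varepsilon)-\sigma$ in this basis is
$$\varepsilon\big(\operatorname{diag}(v_i)+o(1)\big).$$
Lemma 3, with $\varepsilon\downarrow0$, gives $v_i\le\lambda_*$ for every $i$. Therefore
$$(\tilde A-s\tilde H)(e_k,e_k)\le(\lambda_*-s)H(e_k,e_k)<0 .$$
This contradicts (17) and proves (b).

### 4.3 Proof of (c)

We have $\Omega HB=0$. The multiplicity assumption gives $\operatorname{rank}B\ge N-n$. Hence
$$\operatorname{ran}B=\ker\Omega H,\qquad \mathbb C^N=\ker B\oplus\operatorname{ran}B .$$
By Lemma 5, the set $\mathcal S\cup\mathcal S_1\cup\mathcal S_0$ has at most $M$ elements. Suppose that $s$ lies outside it.

Along the profile $\Omega(G-sF)$ is constant. With (11) and (12), this gives
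$$\big(BX,\ \ell X,\ \Omega H(C-s)X\big)=\big((C-s)X',\ rX',\ 0\big)+O(|X|^2).$$
The linear map on the left is injective because $s\notin\mathcal S_0$. So there is a constant real matrix $D$ with $X=DX'+O(|X|^2)$. After rescaling,
$$(I-D\partial_\tau)X_j=O(\varepsilon_j)\quad\text{uniformly on }[0,\infty). \tag{19}$$

Let $\pi(z)=\det(I-zD)$. Choose $\zeta_0\in C_c^\infty(0,1)$ with $\int\zeta_0=1$, and put $\zeta=\pi(-\partial_\tau)\zeta_0$. Since $\pi(0)=1$, we have $\int\zeta=1$. Apply the adjugate of $I-D\partial_\tau$ to (19), in the sense of distributions, and test against $\zeta_0$. This gives $\int\zeta X_j=O(\varepsilon_j)$.

As $\rho=V_0rX+O(|X|^2)$, it follows that
$$\int\zeta(\tau)\,\rho(U(\phi_j+\tau))\,d\tau=O(\varepsilon_j^2).$$
On $[\phi_j,\infty)$ we also have $\rho'=V_0q=O(\varepsilon_j^2)$, because $V_0\ell=0$. Hence $\rho(U(\phi_j))=O(\varepsilon_j^2)$.

Now (14), (15) and strict dissipativity give
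$$c\int_{\phi_j}^\infty|f|^2\le\mathcal E(U(\phi_j))=O(\varepsilon_j^2).$$
By Fatou's lemma, $BY\in L^2(0,\infty)$. In view of (13), this forces $Be_k=0$ for every exponent $k$. Since $s\notin\mathcal S_1$, the only exponent is $k=0$, so $Y$ is constant. But (19) gives $Y=DY'=0$, contradicting $|Y(0)|=1$. This proves (c).

### 4.4 Proof of (d)

Here $\mathcal S=\emptyset$, and $K(k)=\ker r=:K$ for every $k$. By (4), $rB=0$, so $\operatorname{ran}B\subset K$. For any $Y$, the equations $(C-s)Y'=BY$ and $rY'=0$ therefore have exactly one solution $Y'$. The matrix in (12) is thus
$$\mathcal L=\big((C-s)|_K\big)^{-1}B .$$
Its eigenpairs are $s$-modes. By (10), it has no eigenvalue with negative real part.

Let $k\in i\mathbb R$ and $\mathcal V=\ker Z(k)$. This space is $K$ if $k\ne0$ and $\mathbb C^N$ if $k=0$. In both cases it is invariant under $B$ and $C$.

Consider $y(t)=e^{tL(k)}y(0)$ with $y(0)\in\mathcal V$. By (8), $Q_{V_0}(y,y)$ is constant. By (9), $H(y,y)=O(1+t)$ for $t\ge0$. A nontrivial Jordan block with imaginary eigenvalue would give quadratic growth. So the imaginary eigenvalues of $L(k)|_{\mathcal V}$ are semisimple.

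Suppose that $\mathcal Le=ke$ and $\mathcal Le_1=ke_1+e$, with $e\ne0$. Since $\operatorname{ran}\mathcal L\subset K$, we have $e\in K$ and $e_1\in\mathcal V$. Moreover,
$$L(k)e=-ske,\qquad (L(k)+sk)e_1=(C-s)e .$$
Let $\Pi$ be the eigenprojection of $L(k)|_{\mathcal V}$ for $-sk$. Applying it to the second equation gives $\Pi Ce=se$, contrary to Lemma 4.

So all eigenvalues of $\mathcal L$ have nonnegative real part, and the imaginary ones are semisimple. Hence there is an inner product on $\mathbb R^N$ with $\langle\mathcal LX,X\rangle\ge0$. In its norm, (12) gives $\|X\|'\ge-c\|X\|^2$ for large $\phi$. Thus $(1/\|X\|)'\le c$, which proves (d). Theorem B is proved. ∎

### 4.5 Proof of Theorem A

Since $r\ne0$, (H3) holds. Since $m=0$, Lemma 5 gives $\mathcal S=\mathcal S_1=\emptyset$. Suppose that a profile has speed $s>\lambda_*$.

Part (b) forces $b_0=0$, and part (d) then gives $\liminf\phi|X|>0$. So conditions 1 and 2 both fail.

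If the system is strictly dissipative, the proof of (c) gives $s\in\mathcal S_0$. By Lemma 5 there is $e\notin K(0)=\ker r$ with $(C-s)e\in\operatorname{ran}B$. Applying $r$ and using $rB=0$, we get $(a_0-s)re=0$. Hence $s=a_0$, and condition 3 fails too. ∎

## 5. Examples: proof of Theorem C

These systems are constructed to test the hypotheses and are not proposed as physical models. In all of them $F=U$, $h=|U|^2/2$ and $U_0=0$. Put
$$g(w)=-w(1-w)^2,\qquad \gamma(w)=-wg(w)=w^2(1-w)^2 .$$
Solutions of $w'=g(w)$ and of $z'=-\gamma(z)$ with values in $(0,1)$ run from $1$ to $0$. As $\phi\to+\infty$, the former decay like $e^{-\phi}$ and the latter like $1/\phi$.

### Example 1 (item 1)

Let $s_1,\dots,s_m>0$. Take fields $u\in\mathbb R$, $w\in\mathbb R^m$ and $z\in\mathbb R^{M-m}$, with
$$u_t=0,\qquad \partial_tw_j=-s_jg(w_j),\qquad z_t=-z .$$
The constraints are
$$\partial_xw_j=g(w_j),\qquad \partial_x\big(z_1+\tfrac12|w|^2\big)=-\sum_j\gamma(w_j),\qquad \partial_xz_i=0\quad(i\ge2).$$

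Put $\Delta_j=\partial_xw_j-g(w_j)$ and $\Gamma_i=\partial_xz_i$. Then
$$\partial_t\Delta_j=-s_jg'(w_j)\Delta_j,\qquad \partial_t\Gamma_i=-\Gamma_i .$$
The constraint defects are $\Delta_j$, $\Gamma_1+\sum_jw_j\Delta_j$, and $\Gamma_i$ for $i\ge2$. They arise from $(\Delta_j,\Gamma_i)$ through an invertible matrix depending smoothly on $U$. Such a change preserves the form of (H2). Here $\operatorname{rank}r=M$, $\operatorname{rank}\ell=m$, and
$$b_0=\operatorname{diag}(s_1,\dots,s_m,-1,\dots,-1)$$
is invertible.

Give the $z_1$-constraint a constant multiplier $\nu$ larger than every $s_j$, and give the other constraints the multiplier $0$. With $h^1=\nu(z_1+|w|^2/2)$, (H1) holds on all of $\mathbb R^N$, because
$$\Sigma=-|z|^2-\sum_j(\nu-s_j)\gamma(w_j)\le0 .$$
The system is strictly dissipative, and $A=C=0$.

For each $j$, let $w_j'=g(w_j)$ and set all other fields to zero. This is a profile of speed $s_j>\lambda_{\max}=0$ with an exponential tail. In particular, the classical bound fails for exponential tails already when $N=3$ and $M=2$.

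### Example 2 (item 2)

Keep the same fields, and take further speeds $\alpha_1,\dots,\alpha_{M-m}>0$. The equations are
$$u_t=-u,\qquad \partial_tw_j=-s_jg(w_j),\qquad \partial_tz_i+\alpha_i\partial_xz_i=0 .$$
Use the same defects, but now with $\Gamma_i=\partial_xz_i+\gamma(z_i)$. Since $\partial_t\Gamma_i+\alpha_i\partial_x\Gamma_i=0$, (H2) holds.

Give the $z_i$-constraint the multiplier $\nu-\alpha_iz_i$, and the $w_j$-constraint the multiplier $\alpha_1z_1w_j$. Then $h^1=\nu(\sum_iz_i+|w|^2/2)$ satisfies the identity in (H1), and
$$\Sigma=-u^2-\sum_j(\nu-s_j)\gamma(w_j)-\sum_i(\nu-\alpha_iz_i)\gamma(z_i).$$
For large $\nu$ this is nonpositive on the domain $\{z_i<2\text{ for all }i\}$. The system is strictly dissipative, and $A=0$.

The profiles of Example 1 persist. In addition, $z_i'=-\gamma(z_i)$, with all other fields zero, is a profile of speed $\alpha_i$. This gives $M$ prescribed speeds.

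For $M=1$ and $m=0$ the system has two fields, one conservation law and one balance law. So the tail hypothesis in [MR, Theorem 11.3] cannot simply be omitted, and the exception $s=a_0$ in Theorem A does occur.

### Examples 3 and 4 (items 3 and 4)

For constants $\lambda,\kappa,\nu$ and a polynomial $\beta$ with $\beta(0)=0$, consider
$$u_t+\lambda u_x=0,\qquad w_t+\lambda w_x=\tfrac12\beta'(z)w,\qquad z_t+\lambda z_x=\beta(z),$$
with the single constraint
$$z_x=-\kappa\beta(z)-w^2 .$$
Its defect satisfies $\Delta_t+\lambda\Delta_x=\beta'(z)\Delta$. With $V=\nu$ and $h^1=\lambda h+\nu z$, we have $A=C=\lambda I$ and
$$\Sigma=(z-\kappa\nu)\beta(z)+\big(\tfrac12\beta'(z)-\nu\big)w^2 .$$

*Item 3.* Take $\lambda=0$, $\beta=\gamma$ and $\kappa=1/\bar s$. For large $\nu$, we have $\Sigma\le0$ on $\{|z|<2\}$. Also $\ell=0$ and $b_0=0$. For every $s\in(0,\bar s]$,
$$u=0,\qquad z'=-\gamma(z)/s,\qquad w=\sqrt{1/s-1/\bar s}\;z(1-z)$$
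defines a profile with $z\sim s/\phi$. So the rate in Theorem A(1) and Theorem B(d) is optimal. Without one of the hypotheses in (a)–(c), the set of speeds above $\lambda_{\max}$ need not be finite.

*Item 4.* Take $\lambda=2$, $\beta=2g$, $\kappa=0$ and $\nu=1$. Since $g'\le1/3$,
$$\Sigma=-2\gamma(z)+(g'(z)-1)w^2\le0\quad\text{on }\mathbb R^3 .$$
Here $\ell=0$ and $V_0=1$. For $s=1$ there is the profile
$$u=0,\qquad z'=2g(z),\qquad w=\sqrt{2z}\,(1-z).$$

We check the hypotheses of [MR, Theorem 10.3], in the notation of that paper. We have $A-sH=I$, so the reduced flow is $U'=f(U)$. The joint conservation–constraint set is
$$\mathcal N_1=\{u=0,\ \beta(z)+w^2=0\}.$$
Near $0$ it is a smooth curve tangent to the $w$-axis. It is invariant, because $(\beta+w^2)'=\beta'(z)(\beta+w^2)$ along the flow.

In the coordinate $w$, the restricted linearization is $L_E=-1$, so the equilibrium is hyperbolic. Finally, $Q_E=V_0q_{ww}=-2$. The Lyapunov equation $2L_EP=Q_E$ gives
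$$P=1\ne0 .$$
This completes the proof of Theorem C. ∎

### Example 5 (necessity of (H3))

For $s>0$, take $u_t=0$ and $w_t=-sg(w)$, with the constraint $(w^2/2)_x=-\gamma(w)$. Let $V=\nu>s$ and $h^1=\nu w^2/2$. Then
$$\Sigma=-(\nu-s)\gamma(w)\le0,\qquad \Delta_t=-s\big(g(w)/w+g'(w)\big)\Delta .$$
So (H1) and (H2) hold. Hypothesis (H3) fails, since $r=\ell=0$ and $b_0=2s$. Although $m=0$, the solution of $w'=g(w)$, with $u=0$, is a profile with an exponential tail and speed $s>\lambda_{\max}=0$.
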